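\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Gpd}{\mathbf{Gpd}}
\newcommand{\PGAsm}{\mathbf{PGAsm}}
\newcommand{\rl}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}

\title{Groupoidal Realizability via Induced Realizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Speight's theorem that partitioned groupoidal assemblies model 1-truncated intensional type theory with weak dependent products, and have an impredicative universe when realizers are untyped. Each construction is made on bare groupoids and then inherits its realizers along a functor. The square-filling hypothesis of the original proof is not needed. The original modest fibrations turn out to be classified by a discrete power set. They fail to include all identities as soon as some realizer has a non-trivial automorphism. We repair this by closing them under pullbacks and retracts, which changes nothing in the remaining case.
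\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A partitioned assembly is a set whose elements carry realizers, and a map between two of them is a function that some program implements on realizers. These objects model dependent type theory without function extensionality. When programs are untyped, the \emph{modest} assemblies, whose elements are determined by their realizers, form an impredicative universe.

\citet{speight24} carried this picture over to the groupoid model of \citet{hs98}. Realizers now come from a cartesian closed category $\R$ with an interval $\I$, so that points realize objects and paths realize isomorphisms. His main theorem about the resulting category $\PGAsm(\R,\I)$ has two parts.
\begin{enumerate}[label=(\Alph*)]
\item It is a path category, its fibrations are fibrations of 1-types, and it has weak $\Pi$-types with a strict $\beta$-law.
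\item If $\R$ has a universal object, the modest fibrations form an impredicative universe. That is, they contain the isomorphisms, are closed under composition and homotopy pullback, have a representation, and are closed under weak $\Pi$-types along arbitrary fibrations.
\end{enumerate}
The original proof assumes that commutative squares of homotopies in $\R$ have unique fillers, and it constructs realizers for functors and natural transformations one at a time.
\begin{quote}
Our aim is to prove (A) and (B), without that assumption, by working with bare groupoids and letting each new groupoid inherit its realizers along one functor.
\end{quote}

Three observations replace the calculations. First, a functor isomorphic to a realized functor is realized, so the homotopy theory is inherited from groupoids. Second, a weak $\Pi$-type is an ordinary dependent product of groupoids with the program as an extra parameter. Third, the fibrewise modesty condition says that one functor is fully faithful, so a modest family is described by the connected components it meets. This removes the split fibrations, the presheaves and the explicit pseudoinverse from the construction of the universe.

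Part (B) needs a correction. Call the modest fibrations of Speight's definition \emph{strictly modest}. We reprove, as stated, his results that they compose and have a representation (Proposition~\ref{prop:strictcomp} and Theorem~\ref{thm:strictrep}). However, if some realizer has a non-trivial automorphism, they neither contain the identities nor are closed under weak $\Pi$-types (Remark~\ref{rem:failure}). We therefore use \emph{modest} for the retracts of their pullbacks, and prove (B) for this class over every untyped realizer category. If no realizer has a non-trivial automorphism, the two classes coincide (Proposition~\ref{prop:compare}). So we obtain the original wording of (B) in every case in which it is true.

\subsection{Outline}

Section~\ref{sec:background} recalls realizer categories and dependent products of groupoids. Section~\ref{sec:pgasm} proves (A), as Theorems~\ref{thm:path} and~\ref{thm:pi}. Section~\ref{sec:universes} treats strictly modest fibrations and then proves (B), as Theorems~\ref{thm:closure} and~\ref{thm:rep}. Section~\ref{sec:outlook} comments on the scope of the argument.

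\subsection{Related work}

The only earlier proof we know is that of \citet{speight23,speight24}; our comments refer to the arXiv version of the paper. We take its definitions but use none of its results. Instances of our first observation occur in its calculations, and it points to the exponentiability of isofibrations as the reason for the strict $\beta$-law. That exponentiability is due to \citet{giraud64} and \citet{conduche72}. Pairing a function with a program for it is the classical way to obtain weak exponentials of partitioned assemblies \citep[see][]{cr00,rr01}.

Path categories are due to \citet{vdbm18}, and the notion of universe to \citet{vdb20}, who also distinguishes a strict class of discrete fibrations from its invariant closure. Our lifting characterization of modesty is modelled on the description of discrete objects by orthogonality in \citet{hrr90}. The power-set universe is the familiar one for modest partitioned sets. Coding retracts by idempotents on a universal object goes back to \citet{scott76}. The homotopy fixed points of an idempotent can be larger than the retract \citep[see][]{shulman16}, which is why our codes also select components.

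Recent work on higher realizability includes the groupoids internal to assemblies of \citet{agwu25}, the effective 2-topos of \citet{ae25} and the realizability $\infty$-toposes of \citet{maruyama26}. These concern different categories, whose realizers have no paths of their own.

\section{Realizer categories and groupoids}\label{sec:background}

Like Speight, we use the axiom of choice. Groupoids are taken from a fixed Grothendieck universe that contains the hom-sets of $\R$ and may be as large as one likes. Given a functor $Y\to X$, an arrow of $Y$ is \emph{vertical} if it lies over an identity, and a natural isomorphism is vertical if its components are. We write $Y_x$ for the fibre over $x$. The functor is an \emph{isofibration} if every arrow out of the image of an object $y$ lifts to an arrow out of $y$.

\subsection{Realizer categories}

A \emph{realizer category} is a cartesian closed category $\R$ with an internal cogroupoid $\I$ whose object of coobjects is terminal. Mapping out of $\I$ gives the \emph{fundamental groupoid} $\Pi A$, with points $1\to A$ as objects and paths $\I_1\to A$ as arrows. The functor $\Pi:\R\to\Gpd$ preserves finite products, because hom-functors do. Evaluation therefore gives an application functor
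\[
\Pi(A^B)\times\Pi B\to\Pi A,\qquad (t,b)\mapsto t\cdot b .
\]
For $e:C\times B\to A$ with transpose $\lambda e$, we have $\Pi(e)(z,b)=\Pi(\lambda e)(z)\cdot b$ on objects and on arrows.

An object $U$ is \emph{universal} if every $A$ has maps $s_A:A\to U$ and $r_A:U\to A$ with a homotopy $A\times\I_1\to A$ from $r_As_A$ to the identity. The two endpoints are isomorphic in $\Pi\I_1$, so $\Pi(r_A)\Pi(s_A)\cong\id$. A realizer category with a universal object is called \emph{untyped}.

\subsection{Dependent products of groupoids}

We include a proof of the following standard fact \citep{giraud64,conduche72,hs98}.

\begin{lem}\label{lem:gpd}
Pullback along an isofibration of groupoids $F:Y\to Z$ has a right adjoint $F_*:\Gpd/Y\to\Gpd/Z$. If $E\to Y$ is fully faithful, or is an isofibration, then so is $F_*E\to Z$.
\end{lem}

\begin{proof}
An object of $F_*E$ over $z$ is a section $\sigma$ of $E$ over $Y_z$. An arrow $\sigma\to\sigma'$ over $p:z\to z'$ assigns to each $q:y\to y'$ over $p$ an arrow $\psi_q:\sigma y\to\sigma'y'$ over $q$, subject to
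\[
\psi_{v'qv}=\sigma'(v')\,\psi_q\,\sigma(v)\qquad\text{for vertical }v,v'.
\]
Composition is $(\psi'\psi)_{q'q}=\psi'_{q'}\psi_q$. It is well defined because an arrow over $p'p$ factors as $q'q$ over $p'$ and $p$, uniquely up to a vertical arrow in the middle. The adjunction sends $m:W\times_ZY\to E$ to $w\mapsto m(w,-)$, on objects and on arrows.

If $E\to Y$ is fully faithful, each $\psi_q$ has exactly one possible value and the equation is automatic. Suppose it is an isofibration, and let $\sigma$ and $p$ be given. For each $y'\in Y_{z'}$ choose one $q:y\to y'$ over $p$ and a lift $\psi_q$ starting at $\sigma y$. Call its target $\sigma'y'$. For chosen arrows $q,q_1,q_2$, the formulas $\psi_{qv}=\psi_q\sigma(v)$ and $\sigma'(v')=\psi_{q_2}\sigma(q_2^{-1}v'q_1)\psi_{q_1}^{-1}$ extend these data to a lift of $p$.
\end{proof}

\section{Partitioned groupoidal assemblies}\label{sec:pgasm}

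\begin{defn}[Speight]
A \emph{partitioned groupoidal assembly}, or \emph{assembly} for short, is a groupoid $X$ with an object $A\in\R$, its \emph{type}, and a functor $\rl{-}:X\to\Pi A$. A functor $F:X\to Y$ between assemblies of types $A$ and $B$ is a \emph{map} if $\rl{F-}\cong\Pi(e)\rl{-}$ for some $e:A\to B$. Assemblies and maps form the category $\PGAsm(\R,\I)$.
\end{defn}

Call a map $k:V\to W$ \emph{cartesian} if a functor $h$ from an assembly into $V$ is a map whenever $kh$ is. If a composite of maps $gk$ is cartesian, then so is $k$.

Any functor $k$ from a groupoid $V$ to an assembly $W$ becomes a cartesian map when $V$ is given the \emph{induced} realizers $\rl{k-}$, since the conditions for $h$ and $kh$ to be maps are then identical. Conversely, if $k$ is cartesian, the identity functor is an isomorphism between the given and the induced structures on $V$. We regard $\Pi A$ as an assembly with $\rl{-}=\id$, so that every $\rl{-}:X\to\Pi A$ is cartesian.

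Finite limits are computed on groupoids. The terminal assembly has type $1$, a product is realized by $\rl{(x,y)}=(\rl{x},\rl{y})$, and a pullback has realizers induced from the product.

\begin{lem}\label{lem:curry}
Let $k:V\to W$ be cartesian and let $f:V\to\Pi A$ be a map. Then $f\cong uk$ for a map $u:W\to\Pi A$. If $W=X\times Y$ with $Y$ of type $B$, we may take $u(x,y)=c(x)\cdot\rl{y}$ for a map $c:X\to\Pi(A^B)$.
\end{lem}

\begin{proof}
We may assume that $V$ has the induced realizers. Then $f\cong\Pi(e)\rl{k-}$ for some $e$. Put $u=\Pi(e)\rl{-}$ and $c=\Pi(\lambda e)\rl{-}$.
\end{proof}

\subsection{As a 2-category}

Speight's 2-cells are the maps $X\times\mathbf I\to Y$, where $\mathbf I$ is the free-standing isomorphism, realized by the path $\id:\I_1\to\I_1$. \emph{Fibrations} and \emph{equivalences} are the isofibrations and equivalences internal to the resulting 2-category. Thus $M$ is a fibration if every 2-cell out of a composite $Mf$ lifts to a 2-cell out of $f$.

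\begin{lem}\label{lem:iso}
\begin{enumerate}[label=(\alph*)]
\item A functor isomorphic to a map is a map.
\item The 2-cells between two maps are all the natural isomorphisms between them.
\item A map is a fibration if and only if it is an isofibration of groupoids.
\item A cartesian map that is an equivalence of groupoids is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(a) is immediate from the definition. For (b), a natural isomorphism out of $f$, viewed as a functor $X\times\mathbf I\to Y$, is isomorphic to the map $f\pi_1$. For (c), every object is a map out of the terminal assembly, so fibrations lift arrows. Conversely, an isofibration lifts a natural isomorphism componentwise, and the new endpoint is a map by (a). For (d), if $g$ is a pseudoinverse functor of $k$, then $kg\cong\id$ is a map, and hence so is $g$.
\end{proof}

\subsection{As a path category}

A \emph{path category} has a terminal object and classes of fibrations and equivalences satisfying the axioms below. A map in both classes is an \emph{acyclic fibration}.
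\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item Fibrations include the isomorphisms and the maps to $1$, and compose. Their pullbacks exist and are fibrations.
\item Equivalences include the isomorphisms and satisfy 2-out-of-6.
\item Every diagonal factors as an equivalence followed by a fibration.
\item Acyclic fibrations have sections and are stable under pullback.
\end{enumerate}
Factoring the fibrewise diagonal of a fibration $Y\to X$ as in (P3) gives its \emph{path fibration} $P_XY\to Y\times_XY$. A \emph{fibration of 1-types} is one whose third iterated path fibration is acyclic.

\begin{thm}\label{thm:path}
$\PGAsm(\R,\I)$ is a path category in which every fibration is a fibration of 1-types.
\end{thm}

\begin{proof}
We use Lemma~\ref{lem:iso} throughout. (P1) is inherited from groupoids. (P2) holds because the equivalences are the maps that become invertible when isomorphic maps are identified.

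For a fibration $Y\to X$, let $P_XY$ be the groupoid of vertical arrows and commutative squares, with realizers induced along the source functor to $Y$. The source is then an equivalence, as is its section $y\mapsto\id_y$. The target is isomorphic to the source, so it is a map. Together they give a fibration $P_XY\to Y\times_XY$, and the case $X=1$ is (P3). This fibration has only identity vertical arrows. Its path fibration is therefore a diagonal, hence monic, and the next path fibration is an isomorphism.

For (P4), let $F$ be an acyclic fibration with pseudoinverse $G$. Lifting $FG\cong\id$ gives a section $S\cong G$. Any pullback of $F$ is fully faithful and has a section obtained from $S$. A section of a fully faithful functor is a pseudoinverse.
\end{proof}

\subsubsection{Dependent products}

Let $G:X\to Y$ and $F:Y\to Z$ be fibrations. A \emph{weak $\Pi$-type} of $G$ along $F$ is a fibration $Q\to Z$ with a map $\ev:Q\times_ZY\to X$ over $Y$ that has the following property. For every map $W\to Z$ and every map $m:W\times_ZY\to X$ over $Y$, some map $n:W\to Q$ over $Z$ satisfies $\ev\circ(n\times_ZY)=m$.

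For later use, call a map $G:X\to Y$ \emph{basic} if there is a map $\rho:X\to\Pi A$, for some $A$, such that $(G,\rho):X\to Y\times\Pi A$ is cartesian and fully faithful.

\begin{thm}\label{thm:pi}
$\PGAsm(\R,\I)$ has weak $\Pi$-types. If $G$ is basic, then $Q\to Z$ can be chosen basic.
\end{thm}

\begin{proof}
Choose a map $\rho:X\to\Pi A$ with $(G,\rho)$ cartesian. The map $\rl{-}$ will always do; if $G$ is basic, take a witness of that. Let $B$ be the type of $Y$ and put $T=\Pi(A^B)$. Let $E$ be the groupoid of triples
\[
\bigl(t\in T,\ x\in X,\ \epsilon:t\cdot\rl{Gx}\to\rho x\bigr),
\]
whose arrows are the pairs $(\tau,p)$ with $\rho(p)\circ\epsilon=\epsilon'\circ(\tau\cdot\rl{Gp})$. The functor $E\to T\times Y$ sending a triple to $(t,Gx)$ is an isofibration: lift along $G$ and solve this equation for $\epsilon'$. It is fully faithful if $(G,\rho)$ is, since the equation prescribes $\rho(p)$. Define
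\[
Q=(T\times F)_*E\longrightarrow T\times Z,
\]
with realizers induced from $T\times Z$. By Lemma~\ref{lem:gpd}, $Q\to Z$ is a fibration, and it is basic if $G$ is.

The counit $Q\times_ZY\to E$ has the form $(\sigma,y)\mapsto(t_\sigma,\ev(\sigma,y),\epsilon_{\sigma,y})$, where $t_\sigma$ is the image of $\sigma$ in $T$. Here $G\circ\ev$ is the projection to $Y$, and $\epsilon$ is an isomorphism from the map $(\sigma,y)\mapsto t_\sigma\cdot\rl{y}$ to $\rho\circ\ev$. As $(G,\rho)$ is cartesian, $\ev$ is a map.

Given $m$, apply Lemma~\ref{lem:curry} to $\rho m$ and the inclusion $W\times_ZY\to W\times Y$. We get a map $c:W\to T$ and a natural isomorphism $\epsilon:c(w)\cdot\rl{y}\cong\rho m(w,y)$. Then $(c,m,\epsilon)$ is a functor $W\times_ZY\to E$ over $T\times Y$. Its transpose $n:W\to Q$ satisfies $\ev\circ(n\times_ZY)=m$. It is a map because its composite to $T\times Z$ is.
\end{proof}

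\section{Impredicative universes}\label{sec:universes}

Fix a universal object $U$. Replacing $\rl{-}$ by $\Pi(s_A)\rl{-}$ turns an assembly of type $A$ into an isomorphic one of type $U$: the identity functor is realized by $s_A$ in one direction and by $r_A$ in the other. So the full subcategory $\PGAsm(\R,\I,U)$ of assemblies of type $U$ is equivalent to $\PGAsm(\R,\I)$, and statements invariant under isomorphism may be proved in either.

A fibration $Y\to X$ is a \emph{homotopy pullback} of a fibration $\Theta\to\Lambda$ if there are a map $\nu:X\to\Lambda$ and an equivalence $Y\to\nu^*\Theta$ commuting with the projections to $X$. A \emph{representation} for a class of fibrations is a member of the class of which every member is a homotopy pullback.

Both of our representations come from one construction. Let $\phi:\Phi\to T$ be a fibration. Lifting an arrow $\tau:t\to t'$ gives a bijection $\pi_0\Phi_t\to\pi_0\Phi_{t'}$ of connected components, functorially in $\tau$. Let $\Lambda_\phi$ be the groupoid of pairs $(t,S)$ with $S\subseteq\pi_0\Phi_t$, whose arrows are the $\tau$ that carry $S$ onto $S'$. Let $\Theta_\phi\subseteq\Lambda_\phi\times_T\Phi$ be the full subgroupoid of those $(t,S,\xi)$ with $[\xi]\in S$. Induce realizers on $\Lambda_\phi$ from $T$ and on $\Theta_\phi$ from $\Phi$. The projection $\theta_\phi:\Theta_\phi\to\Lambda_\phi$ is a fibration.

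\begin{lem}\label{lem:classify}
Let $M:Y\to X$ be a fibration, $c:X\to T$ a map and $h:Y\to\Phi$ a cartesian map with $\phi h=cM$. If $(M,h):Y\to X\times_T\Phi$ is fully faithful, then $M$ is a homotopy pullback of $\theta_\phi$ along
\[
\nu(x)=\bigl(cx,\ \{[hy]:y\in Y_x\}\bigr),\qquad \nu(p)=cp .
\]
\end{lem}

\begin{proof}
Lifting $p:x\to x'$ and $p^{-1}$ along $M$ shows that $cp$ carries the set at $x$ onto the set at $x'$. So $\nu$ is a functor, and it is a map because $c$ is. The groupoid $\nu^*\Theta_\phi$ is the full subgroupoid of $X\times_T\Phi$ on the objects vertically isomorphic to some $(My,hy)$. Hence the map $Y\to\nu^*\Theta_\phi$ given by $(M,h)$ is an equivalence of groupoids. It is cartesian because $h$ is, so Lemma~\ref{lem:iso}(d) applies.
\end{proof}

\subsection{Strictly modest fibrations}

\begin{defn}[Speight's modest fibrations]
A fibration $M:Y\to X$ in $\PGAsm(\R,\I,U)$ is \emph{strictly modest} if $\rl{-}:Y_x\to\Pi U$ is fully faithful for every $x$.
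\end{defn}

\begin{lem}\label{lem:ff}
$M$ is strictly modest if and only if $(M,\rl{-}):Y\to X\times\Pi U$ is fully faithful.
\end{lem}

\begin{proof}
The second condition says that, for each $p:My\to My'$, the arrows $y\to y'$ over $p$ correspond bijectively to the paths $\rl{y}\to\rl{y'}$. The first says this when $p$ is an identity. Composition with a lift $y\to y''$ of $p$ reduces the general case to the vertical case for $y''$ and $y'$.
\end{proof}

\begin{prop}\label{prop:strictcomp}
Strictly modest fibrations compose.
\end{prop}

\begin{proof}
Let $G:X\to Y$ and $M:Y\to Z$ be strictly modest, with $G$ realized by $e$. By Lemma~\ref{lem:ff}, $(MG,\rl{G-},\rl{-})$ is fully faithful. It is isomorphic to $(MG,\rl{-})$ followed by the faithful functor $(z,a)\mapsto(z,\Pi(e)a,a)$. So $(MG,\rl{-})$ is fully faithful.
\end{proof}

\begin{thm}\label{thm:strictrep}
Strictly modest fibrations have a representation whose base is the discrete groupoid of subsets of $\pi_0\Pi U$.
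\end{thm}

\begin{proof}
Take $\phi:\Pi U\to1$, giving $1$ the type $U$. The fibres of $\theta_\phi$ are unions of components of $\Pi U$, realized by their inclusions, so $\theta_\phi$ is strictly modest. By Lemma~\ref{lem:ff}, Lemma~\ref{lem:classify} applies to every strictly modest fibration, with $h=\rl{-}$.
\end{proof}

\begin{rem}\label{rem:failure}
Suppose that some $a\in\Pi U$ has an automorphism $p\ne\id$. Then a strictly modest $M:Y\to\Pi U$ has no object over $a$. Indeed, by Lemma~\ref{lem:ff} such an object would have an automorphism $q$ with $Mq=p$ and $\rl{q}=\id$, contradicting $M\cong\Pi(e)\rl{-}$. So the identity of $\Pi U$ is not strictly modest. Neither is any weak $\Pi$-type of the strictly modest $\id_\emptyset$ along $\emptyset\to\Pi U$, since it has a section.

As $\Pi(s_A)$ is faithful, this happens whenever any $\Pi A$ has a non-trivial automorphism. It happens in Speight's example of Scott complete categories, where $A$ can be the category of sets.
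\end{rem}

\subsection{Modest fibrations}

Let $M:Y\to X$ be a fibration with $Y$ of type $A$. Let $\overline Y$ have the objects of $Y$ and, as arrows $y\to y'$, all pairs
\[
\bigl(p:My\to My',\ \beta:\rl{y}\to\rl{y'}\bigr).
\]
Induce its realizers from $X\times\Pi A$. Then $M$ factors as
\[
Y\xrightarrow{\ i\ }\overline Y\xrightarrow{\ \overline M\ }X,\qquad i(q)=(Mq,\rl{q}),
\]
where $i$ is cartesian and the identity on objects, and $\overline M$ is a basic fibration. By Lemma~\ref{lem:ff}, strict modesty says that $i$ is invertible. We ask only for a one-sided inverse.

\begin{defn}
A fibration $M$ is \emph{modest} if there is a map $r:\overline Y\to Y$ over $X$ with $ri=\id$.
\end{defn}

\begin{lem}\label{lem:lifting}
The following are equivalent for a fibration $M:Y\to X$.
\begin{enumerate}[label=(\roman*)]
\item $M$ is modest.
\item There are a basic map $P:E\to X$, maps $j:Y\to E$ and $r:E\to Y$ over $X$, and a vertical isomorphism $rj\cong\id$.
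\item $M$ has the right lifting property against all cartesian maps that are bijective on objects.
\end{enumerate}
\end{lem}

\begin{proof}
For (i)$\Rightarrow$(ii) take $E=\overline Y$, and for (iii)$\Rightarrow$(i) lift against $i$.

Assume (ii), with $\rho$ witnessing that $P$ is basic. Let $k:V\to W$ be cartesian and bijective on objects, and let $f:V\to Y$ and $g:W\to X$ be maps with $Mf=gk$. Lemma~\ref{lem:curry} gives a map $u$ with $uk\cong\rho jf$. The components of this isomorphism are indexed by the objects of $W$, so after conjugating $u$ by them we have $uk=\rho jf$. As $k$ is bijective on objects and $(P,\rho)$ is fully faithful, there is a functor $d:W\to E$ with $dk=jf$ and $(P,\rho)d=(g,u)$. It is a map because $(P,\rho)$ is cartesian. Now $Mrd=g$, and $rdk=rjf\cong f$ vertically. Conjugating $rd$ by this last isomorphism gives the lift.
\end{proof}

\begin{thm}\label{thm:closure}
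Modest fibrations include the isomorphisms and are closed under composition, retracts and homotopy pullback. A modest fibration has a modest weak $\Pi$-type along any fibration.
\end{thm}

\begin{proof}
Any class defined by a right lifting property includes the isomorphisms and is closed under composition, retracts and pullback. For homotopy pullbacks it remains to consider a modest $M:Y\to X$ and an equivalence $w:Y'\to Y$ such that $Mw$ is a fibration. Take a pseudoinverse $v$ with $\psi:wv\cong\id$. Lifting $M\psi$ along $Mw$, we may arrange that $v$ lies over $X$ and $\psi$ is vertical. Since $w$ is fully faithful, $vw\cong\id$ vertically as well. Then $iw$ and $vr$ witness (ii) for $Mw$.

Let $G:X\to Y$ be modest, with retraction $r:\overline X\to X$. By Theorem~\ref{thm:pi}, $\overline G$ has a weak $\Pi$-type $(Q,\ev)$ that is basic, hence modest. Then $(Q,r\circ\ev)$ is a weak $\Pi$-type of $G$: to transpose $m$, transpose $im$.
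\end{proof}

\begin{prop}\label{prop:compare}
In $\PGAsm(\R,\I,U)$, the modest fibrations are the retracts of pullbacks of strictly modest ones. If $\Pi U$ has no non-trivial automorphisms, every modest fibration is strictly modest.
\end{prop}

\begin{proof}
Strictly modest fibrations are basic, so retracts of their pullbacks are modest. Conversely, a modest $M$ is a retract of $\overline M$. Let $X_0$ be $X$ with a constant realizer, and let $\overline Y_0$ be $\overline Y$ with realizers induced from $\Pi U$ alone. Then $\overline Y_0\to X_0$ is strictly modest, and $\overline M$ is its pullback along $X\to X_0$. If $\Pi U$ has no non-trivial automorphisms, then $\overline M$ is faithful. As $ir$ is the identity on objects and lies over $X$, this forces $ir=\id$.
\end{proof}

\subsection{A representation for modest fibrations}

A modest $Y$ consists of the arrows of $\overline Y$ fixed by the idempotent $ir$. We therefore apply Lemma~\ref{lem:classify} to the fixed points of a variable program.

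\begin{thm}\label{thm:rep}
Modest fibrations have a representation.
\end{thm}

\begin{proof}
Put $T=\Pi(U^U)$. Let $K$ have as objects the triples $(t,a,\alpha)$ with $t\in T$, $a\in\Pi U$ and $\alpha:t\cdot a\to a$, and as arrows all pairs $(\tau:t\to t',\,\beta:a\to a')$. Induce its realizers from $T\times\Pi U$. Define a functor $N:K\to K$ over $T$, the identity on objects, by
\[
N(\tau,\beta)=\bigl(\tau,\ \alpha'\circ(\tau\cdot\beta)\circ\alpha^{-1}\bigr).
\]
It is a map, since $\alpha$ is an isomorphism from application to its second component. Let $\Phi\subseteq K$ consist of all objects and the arrows fixed by $N$, with induced realizers. The projection $\phi:\Phi\to T$ is a fibration: $\tau$ lifts to $(\tau,\id_a)$, with $\alpha'=\alpha\circ(\tau\cdot\id_a)^{-1}$.

Call $(t,S)\in\Lambda_\phi$ \emph{good} if $NNf=Nf$ for every arrow $f$ of $K_t$ whose endpoints lie in components belonging to $S$. Let $\theta:\Theta\to\Lambda$ be the restriction of $\theta_\phi$ to the full subgroupoid of good pairs.

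\emph{The fibration $\theta$ is modest.} Let $E$ be the full subgroupoid of $\Lambda\times_TK$ on the objects of $\Theta$, with realizers induced from $K$. The projection $E\to\Lambda\times\Pi U$ is cartesian and fully faithful, so $E\to\Lambda$ is basic. The map $N$ acts on $E$ over $\Lambda$, and $\Theta$ is its subgroupoid of fixed arrows. Since $\theta$ is a fibration, every arrow of $E$ is an arrow of $\Theta$ followed by a vertical arrow. By goodness, $NN=N$ on both factors. So $N$ retracts $E$ onto $\Theta$, and Lemma~\ref{lem:lifting}(ii) holds.

\emph{Every modest $M:Y\to X$ is a homotopy pullback of $\theta$.} We may assume that $Y$ has type $U$. Its retraction $r$ is the identity on objects. Apply Lemma~\ref{lem:curry} to $\rl{r-}$ and the cartesian map $\overline Y\to X\times\Pi U$. We get a map $c:X\to T$ and paths $\alpha_y:c(My)\cdot\rl{y}\to\rl{y}$. Define a map
\[
H:\overline Y\to K,\qquad y\mapsto(cMy,\rl{y},\alpha_y),\qquad(p,\beta)\mapsto(cp,\beta).
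\]
The naturality of $\alpha$ says precisely that
\begin{equation}\label{eq:intertwine}
N\circ H=H\circ ir .
\end{equation}
The functor $(\overline M,H):\overline Y\to X\times_TK$ is fully faithful, since on both sides an arrow is a pair $(p,\beta)$. By \eqref{eq:intertwine}, it matches the arrows fixed by $ir$, which are those coming from $Y$, with the arrows fixed by $N$. So $h=Hi$ lands in $\Phi$, and $(M,h):Y\to X\times_T\Phi$ is fully faithful. The map $h$ is cartesian because its composite to $\Pi U$ is $\rl{-}$. By Lemma~\ref{lem:classify}, $M$ is a homotopy pullback of $\theta_\phi$ along $\nu$.

It remains to see that each $\nu(x)$ is good. An arrow $f$ as in the definition of goodness is, up to composition with arrows of $\Phi$ at both ends, of the form $H(\id_x,\beta)$. Now $N$ fixes the arrows of $\Phi$, and $NNH=NH$ by \eqref{eq:intertwine} because $ir$ is idempotent. Hence $NNf=Nf$.
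\end{proof}

\section{Outlook}\label{sec:outlook}

Theorems~\ref{thm:path} and~\ref{thm:pi} prove (A), and Theorems~\ref{thm:closure} and~\ref{thm:rep} prove (B). The interval served only to define $\Pi$ and to identify the 2-cells. With natural isomorphisms as 2-cells, the proofs apply to any functor from a cartesian closed category to groupoids that preserves finite products. Universality of $U$ is then the condition $\Pi(r_A)\Pi(s_A)\cong\id$.

Like the original, our account is in the language of path categories and does not address strict stability under substitution. Nor do we claim univalence. \citet{ch26} leave open whether some universe in this model satisfies a form of it, and the explicit codes given here may help in studying that question.

\end{document}
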